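# A short proof that Monge–Ampère gradient graphs uniquely maximize volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren proved that the gradient graph of a convex solution of $\det D^2u=c$ is the unique volume maximizer among space-like surfaces with the same boundary in $(\mathbb R^n\times\mathbb R^n,\,dx\,dy)$. We obtain the inequality and the uniqueness together by integrating the Jacobian of the map $\tfrac12(y+\nabla u(x))$. The algebra reduces to the identity $|a+b|^2-|a-b|^2=4\,a\cdot b$, and no elliptic theory is used.

## 1. Introduction

Give $\mathbb R^n_x\times\mathbb R^n_y$ the metric $g=dx\,dy$, so that $g(v,v)=\xi\cdot\eta$ for $v=(\xi,\eta)$. A *surface* is a compact oriented $n$-dimensional $C^1$ submanifold $\Sigma$ with boundary. It is *space-like* if $g$ restricts to a Riemannian metric on its interior $\Sigma^\circ$, and $\operatorname{Vol}(\Sigma)$ is the volume of that metric.

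Let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^1$ boundary. Let $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ be a convex solution of
$$\det D^2u=c>0,$$
and put
$$\Gamma=\{(x,\nabla u(x)):x\in\overline\Omega\},\qquad \partial\Gamma=\Gamma\cap\{x\in\partial\Omega\}.$$
The metric induced on $\Gamma$ is $D^2u>0$, so $\operatorname{Vol}(\Gamma)=\sqrt c\,|\Omega|$.

**Theorem.** *Let $\Sigma$ be a space-like surface homologous to $\Gamma$, with $\partial\Sigma=\partial\Gamma$. Suppose that $\partial\Omega$ is connected or that $\Sigma$ is connected. Then*
$$\operatorname{Vol}(\Sigma)\le\operatorname{Vol}(\Gamma),$$
*with equality only if $\Sigma=\Gamma$.*

For simply connected $\Omega$ with connected boundary, this is Warren's main theorem [W, Theorem 1.1].

### Previous proofs

The standard proof of the inequality is due to Mealy [Me] and, in these coordinates, to Warren. It applies the method of calibrations [HL1] to the constant form
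$$\Phi=\tfrac12\left(c^{1/2}\,dx_1\wedge\dots\wedge dx_n+c^{-1/2}\,dy_1\wedge\dots\wedge dy_n\right).$$
To show that $\Phi$ is a calibration, Warren combines the arithmetic–geometric mean inequality with the Ostrowski–Taussky inequality $\det A\ge\det\frac12(A+A^T)$, valid when $A+A^T>0$. Kim, McCann and Warren [KMW] use the same inequalities in their extension to optimal transport. Harvey and Lawson [HL2, Theorems 4.4 and 5.3] instead use a normal form for space-like planes.

Equality in this calibration argument says only that $\Sigma$ is locally the gradient graph of *some* solution. Uniqueness therefore needs a second argument. Warren shows that $\Sigma$ has a single sheet over $\Omega$, and uses simple connectivity to find a global potential. He matches that potential with $u$ along the connected boundary, and then applies the comparison principle for fully nonlinear elliptic equations.

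Li [L, Theorem 2.1] gave a different proof of maximality and uniqueness, for general smooth maximal graphs with acausal boundary and smooth graphical competitors. He writes the competitor as a normal graph by a linking number argument, and estimates its volume through the second fundamental form.

### What is new

We replace $\Phi$ by a form adapted to $u$, namely $c^{-1/2}\,dp_1\wedge\dots\wedge dp_n$ with $p=\frac12(y+\nabla u(x))$. It gives the exact formula
$$\operatorname{Vol}(\Gamma)=\int_\Sigma\sqrt{\det(I+Q^TQ)}\;d\mathrm{Vol},\tag{1}$$
where $Q$ is the differential of $\frac12(y-\nabla u(x))$ along $\Sigma$, written in suitable orthonormal frames.

Both assertions of the theorem can be read off from (1). The Ostrowski–Taussky inequality and the normal form are not needed, and the whole separate uniqueness argument disappears. As a by-product, uniqueness does not require $\Omega$ to be simply connected. If $\Sigma$ is connected, it does not require $\partial\Omega$ to be connected either.

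Section 2 is the complete proof when $u$ is $C^2$ up to the boundary. Section 3 shows that the same proof works without that assumption, with a count of preimages in place of Stokes' theorem.

## 2. The proof

Assume here that $u\in C^2(\overline\Omega)$, and extend $\nabla u$ to a $C^1$ map on $\mathbb R^n$. Let $\omega=dz_1\wedge\dots\wedge dz_n$ be the volume form of $\mathbb R^n$. Since $\Sigma$ and $\Gamma$ are homologous,
$$\int_\Sigma\varphi^*(f\omega)=\int_\Gamma\varphi^*(f\omega)\tag{2}$$
for every $C^1$ map $\varphi:\mathbb R^{2n}\to\mathbb R^n$ and every $f\in C^\infty(\mathbb R^n)$. For smooth $\varphi$ the integrand is closed and this is Stokes' theorem. The $C^1$ case follows by mollifying $\varphi$.

**Step 1: $\Sigma$ is connected and $x(\Sigma)=\overline\Omega$.**

A nonzero vector $(\xi,\eta)$ tangent to $\Sigma^\circ$ has $\xi\cdot\eta>0$, so $\xi\ne0$. Hence the projection $x:\Sigma^\circ\to\mathbb R^n$ is a local diffeomorphism. The maximum of $x_1$ on any component of $\Sigma$ is therefore attained on $\partial\Sigma$. So if $\partial\Sigma\cong\partial\Omega$ is connected, then $\Sigma$ is connected.

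Under either hypothesis, then, $\Sigma^\circ$ is connected and $x^*\omega$ has constant sign on it. For smooth $f\ge0$, equation (2) with $\varphi=x$ gives
$$\int_\Sigma f(x)\,|x^*\omega|=\int_\Omega f .$$
Thus $f$ vanishes on $x(\Sigma)$ if and only if it vanishes on $\overline\Omega$. Both sets are compact, so they are equal.

**Step 2: the metric is a difference of two squares.**

On $\overline\Omega\times\mathbb R^n$, which contains $\Sigma$, put
$$p=\tfrac12\big(y+\nabla u(x)\big),\qquad q=\tfrac12\big(y-\nabla u(x)\big),\qquad H=D^2u(x).$$
The matrix $H$ is symmetric and positive definite. For $v=(\xi,\eta)$ we have
$$H^{-1/2}dp(v)=\tfrac12\big(H^{-1/2}\eta+H^{1/2}\xi\big),\qquad H^{-1/2}dq(v)=\tfrac12\big(H^{-1/2}\eta-H^{1/2}\xi\big),$$
and hence
$$|H^{-1/2}dp(v)|^2-|H^{-1/2}dq(v)|^2=\xi\cdot\eta=g(v,v).\tag{3}$$

At a point of $\Sigma^\circ$, choose a $g$-orthonormal tangent basis $e_1,\dots,e_n$. Let $P$ and $Q$ be the matrices with columns $H^{-1/2}dp(e_i)$ and $H^{-1/2}dq(e_i)$. Then (3) says
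$$P^TP=I+Q^TQ.$$
Since $\det H=c$, we have $p^*\omega(e_1,\dots,e_n)=\sqrt c\,\det P$. Therefore
$$|p^*\omega|=\sqrt c\,\sqrt{\det(I+Q^TQ)}\;d\mathrm{Vol}\qquad\text{on }\Sigma^\circ.\tag{4}$$
The eigenvalues of $Q^TQ$ are nonnegative, so $\det(I+Q^TQ)\ge1$, with equality only where $Q=0$.

**Step 3: integrate.**

By (4), $p^*\omega$ vanishes nowhere on $\Sigma^\circ$, so it has constant sign there. On $\Gamma$ we have $p=\nabla u(x)$. Equation (2) with $\varphi=p$ and $f=1$ gives
$$\int_\Sigma|p^*\omega|=\Big|\int_\Gamma p^*\omega\Big|=\int_\Omega\det D^2u=\sqrt c\,\operatorname{Vol}(\Gamma).\tag{5}$$
Now (4) and (5) give (1), and hence $\operatorname{Vol}(\Sigma)\le\operatorname{Vol}(\Gamma)$.

If equality holds, the continuous integrand in (1) is identically $1$. Then $dq=0$ along $\Sigma^\circ$, so $q$ is constant on $\Sigma$. The constant is $0$, because $q=0$ on $\partial\Sigma=\partial\Gamma$. Thus $\Sigma\subset\Gamma$. Since $x(\Sigma)=\overline\Omega$, we conclude that $\Sigma=\Gamma$. $\qquad\blacksquare$

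## 3. Without second derivatives at the boundary

Now assume only that $u\in C^2(\Omega)\cap C^1(\overline\Omega)$. We replace the two uses of (2) by the following basic property of the Brouwer degree (cf. [GP, Chapter 3, §6]).

> Let $M$ be a compact oriented $n$-manifold with boundary. Let $\varphi:M\to\mathbb R^n$ be continuous, and a $C^1$ local diffeomorphism on the interior. If $z\notin\varphi(\partial M)$, then the number of preimages of $z$, counted with the sign of the Jacobian, is the winding number of $\varphi|_{\partial M}$ about $z$.

The first paragraph of Step 1 is unchanged, so $\Sigma$ and $\Gamma\cong\overline\Omega$ both have connected interiors. Being homologous, they have the same oriented boundary. Suppose that $\varphi$ is continuous on $\Sigma\cup\Gamma$ and a $C^1$ local diffeomorphism on each interior. Its Jacobian has constant sign on each, so
$$\#\big(\Sigma\cap\varphi^{-1}(z)\big)=\#\big(\Gamma\cap\varphi^{-1}(z)\big)\qquad\text{for }z\notin\varphi(\partial\Gamma).\tag{6}$$

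Take $\varphi=x$. Then (6) gives $\Omega\subset x(\Sigma)\subset\overline\Omega$, so $x(\Sigma)=\overline\Omega$. The set $x(\Sigma^\circ)$ is open, so it lies in the interior of $\overline\Omega$, which is $\Omega$. Hence $p$ and $q$ are continuous on $\Sigma$ and $C^1$ on $\Sigma^\circ$, and Step 2 applies as written.

Next take $\varphi=p$. It is a local diffeomorphism on $\Sigma^\circ$ by (4), and on $\Gamma^\circ$ because $D^2u>0$. The set $p(\partial\Gamma)=y(\partial\Sigma)$ is a $C^1$ image of an $(n-1)$-manifold, so it has measure zero. Integrating (6) over $z\in\mathbb R^n$ and changing variables gives
$$\int_{\Sigma^\circ}|p^*\omega|=\int_{\Gamma^\circ}|p^*\omega|=c\,|\Omega|.$$
This is (5), and the rest of Step 3 is unchanged. $\qquad\blacksquare$

## 4. Remarks

**Singular competitors.** In [W, Theorem 3.1] the inequality is also stated for general bounded regions, and for competitors that are $C^1$ and space-like only outside a null set with connected complement. Section 2 covers these as well, whenever $\nabla u$ extends to a $C^1$ map on $\mathbb R^n$. The regularity of $\partial\Omega$ was used there only to obtain such an extension. The regular space-like part of $\Sigma$ is connected, dense and of full measure, and it takes the place of $\Sigma^\circ$.

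**Geometry and sources.** The level sets of $q$ are the vertical translates of $\Gamma$, and the level sets of $p$ are $g$-orthogonal to them. Embedding an extremal in a foliation and comparing with a form $dp_1\wedge\dots\wedge dp_n$ is the idea of Carathéodory's field theory [C]. The observation here is that for the Monge–Ampère equation such a field is explicit on all of $\Omega\times\mathbb R^n$. Unlike $\Phi$, the resulting form calibrates only pieces of the vertical translates of $\Gamma$, which is why uniqueness is immediate.

For $u=|x|^2/2$, the pair $(p,q)$ is, up to scale, the $45^\circ$ rotation of Lewy and Minty (see [Mi]). The connectedness argument at the start of Step 1 is Warren's. Discarding a negative semidefinite part of the induced metric is also a step in Li's proof [L].
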